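\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\spe}{sp}

\title{Universal zeta functions and blow-Nash equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift Fichou's zeta functions of a Nash function germ to an explicit ring, universal for formulae of Denef--Loeser type, and we prove that the lifts are invariants of blow-Nash equivalence. In two variables they carry the same information as the zeta functions. In three or more variables they are strictly finer: they separate polynomials having the same zeta functions, even in the equivariant sense of Campesato. The part that achieves this remains invariant when no condition is imposed on the jacobian along the zero set. The key ingredient is that two Nash resolutions of a germ are always joined by blowings-up and blowings-down.
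\end{abstract}

\maketitle

\section*{Introduction}

The blow-analytic equivalence of T.-C. Kuo \cite{Kuo} compares real function germs by homeomorphisms that become analytic after modifications. Its semi-algebraic counterpart, blow-Nash equivalence, is due to G. Fichou \cite{F1}. We use the more general form given to it by J.-B. Campesato \cite{C}, also called arc-analytic equivalence. Two Nash germs $f,g:(\R^d,0)\to(\R,0)$ are \emph{blow-Nash equivalent} if $f=g\circ h$, where $h$ is a semi-algebraic homeomorphism, $h$ and $h^{-1}$ map analytic arcs to analytic arcs, and $|\jac h|$ lies between two positive constants wherever it is defined.

Let $\cX_n(f)$ be the set of $n$-jets of arcs $\gamma$ at the origin with $\ord f\circ\gamma=n$, and let $\beta$ be the virtual Poincar\'e polynomial \cite{MP1,F1}. The main theorem of \cite{F1} says that the zeta function
$$Z_f(T)=\sum_{n\ge1}\beta\big(\cX_n(f)\big)u^{-nd}T^n$$
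and its variants with signs $Z_f^\pm(T)$ are blow-Nash invariants. They refine the zeta functions of S. Koike and A. Parusi\'nski \cite{KP1}. Fichou then extracted from them, at $u=\pm1$, invariants that do not need the jacobian condition \cite{F2}. Campesato \cite{C} refined them by recording the action of $\R^*$ on arcs, and his zeta function is the finest invariant of this kind that we know of. See \cite{J} for recent work on the poles, and \cite{KP2} for the complete classification in two variables.

One cannot strengthen Fichou's theorem by choosing a better additive invariant of arc-symmetric sets, because $\beta$ is universal \cite{F3}. Nor can one replace virtual Betti numbers by ordinary ones, as we show in proposition \ref{betti}. We therefore keep $\beta$ and modify the other factor in the Denef--Loeser formula \cite{DL,F1}
$$Z_f(T)=\sum_I\beta\big(E_I^0\cap\sigma^{-1}(0)\big)\prod_{i\in I}\frac{(u-1)u^{-\nu_i}T^{N_i}}{1-u^{-\nu_i}T^{N_i}},$$
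where $\sigma$ is a resolution of $f$. We replace each fraction by a generator $[N_i,\nu_i]$ of a $\Z[u]$-algebra $\cR$ whose only relations are
$$[v][w]=[v+w]\big([v]+[w]+u-1\big),\qquad[0,1]=1.$$
This gives elements $\cZ_f$ and $\cZ_f^\pm$ of $\cR$, the \emph{universal zeta functions} of $f$.

Our main result is that they are blow-Nash invariants (theorem \ref{main}), strictly finer than $Z_f,Z_f^\pm$ exactly when $d\ge3$ (theorems \ref{two} and \ref{three}). For $d\geq3$ they are not determined by Campesato's zeta function either. Every formula of Denef--Loeser type that is invariant under blowing-up factors through $\cZ_f$ (proposition \ref{univ}), and what is lost in passing to $Z_f$ is exactly the torsion for $u(u-1)$ (proposition \ref{torsion}). We also obtain new numerical invariants that need no condition on the jacobian along the zero set (theorem \ref{weak}). We work with Nash germs, as in the published version of \cite{F1}. We do not claim that the new invariants are complete.

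As $\cZ_f$ is not defined by measuring sets of arcs, the change of variables formula is not available to prove its invariance. We use weak factorization \cite{AKMW,W} instead, in the spirit of F. Bittner \cite{Bi}. The difficulty is that a Nash resolution need not be birational. We overcome it with the description of Nash manifolds by M. Artin and B. Mazur and an argument of E. Bierstone and P. Milman \cite{BM}. The idea of remembering cones instead of summing over their lattice points is present in the work of E. Hrushovski and D. Kazhdan \cite{HK}; compare also \cite{HM}. Our numerical invariants are built from the modular symbols of Yu. Manin \cite{Ma}, in the form used by M. Kontsevich, V. Pestun and Yu. Tschinkel \cite{KPT} in equivariant birational geometry. The examples rest on a relation between subgroups, as in T. Sunada's construction of isospectral manifolds \cite{S}.

The first section compares the resolutions of a germ. In the second we define the universal zeta functions and prove their invariance. The third deals with the jacobian condition. In the last we compare the new invariants with the old ones.

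Throughout, $f$ and $g$ are not identically zero and Nash manifolds are affine. We write $\AS$ for the class of arc-symmetric sets of \cite{F1}, which contains the boolean combinations of compact Nash sets. The map $\beta:\AS\to\Z[u]$ is additive, multiplicative, and invariant under bijections with graph in $\AS$ \cite{F1,MP2}.

\section{Resolutions of Nash germs}

\subsection{Models and blowings-up}
Put $\V=\{(N,\nu)\in\Z^2:N\ge0,\ \nu\ge1\}$ and $\eps=(0,1)$.

\begin{defi}
A \emph{model} consists of a Nash manifold $M$, a compact Nash subset $K$, and finitely many closed nonsingular Nash hypersurfaces $E_j$ meeting transversally, with labels $v_j=(N_j,\nu_j)\in\V$. Only the germ along $K$ matters. The model \emph{carries} a Nash function $F$ if $F$ vanishes on $K$ and is locally a unit times $\prod y_j^{N_j}$, where $y_j$ is an equation of $E_j$.
\end{defi}

Let $C\subset M$ be a closed connected Nash submanifold of codimension $c\ge1$, having normal crossings with the $E_j$ and contained in $c'$ of them. The \emph{admissible blowing-up} along $C$ is the model given by the preimage of $K$, the strict transforms of the $E_j$, and the exceptional divisor with the label
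$$\sum_{E_j\supset C}v_j+(c-c')\eps.$$
For $c=1$ this either adds a hypersurface labelled $\eps$ or splits off a component of some $E_j$. Two models are \emph{related} if they are joined by admissible blowings-up, their inverses and Nash isomorphisms. If the models carry functions, each step must respect them.

\begin{defi}\label{res}
A \emph{resolution} of $f$ is a proper Nash map $\sigma$ from a Nash manifold $M$ to a small open ball $B$ around $0\in\R^d$ such that, for some proper algebraic subset $S\subset\R^d$:
\begin{enumerate}
\item $\sigma^{-1}(B\setminus S)$ is dense in $M$ and is mapped diffeomorphically onto $B\setminus S$;
\item every germ of analytic arc in $B$ not contained in $S$ lifts to an analytic arc in $M$;
\item there is a model with $K=\sigma^{-1}(0)$ which carries $f\circ\sigma$, and on which $\jac\sigma$ is locally a unit times $\prod y_j^{\nu_j-1}$.
\end{enumerate}
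\end{defi}

An admissible blowing-up of a resolution is again a resolution.

\begin{thm}\label{fact}
The models of any two resolutions of $f$ are related.
\end{thm}

Before proving this theorem, we explain how it applies to blow-Nash equivalence.

\subsection{Resolutions and blow-Nash equivalence}
Varieties are irreducible and defined over $\R$, and ``snc'' stands for simple normal crossings. We use principalization in the following form \cite[Chapter 3]{Ko1}. Given a smooth variety with an snc divisor $D$, a nonzero ideal becomes monomial in the total transform of $D$ after blowings-up along smooth centres having normal crossings with the successive total transforms. Here centres of codimension one are allowed, and total transforms include the exceptional divisors. We call these blowings-up admissible too.

The proof of the next lemma follows \cite{BM}.

\begin{lemma}\label{mono}
Let $X$ be a smooth projective variety with an snc divisor $D$, and let $M\subset X(\R)$ be open and semi-algebraic. Let $\psi$ be a semi-algebraic function on $M\setminus S$, with $S$ a proper algebraic subset. Assume that $\psi$ is meromorphic along every analytic arc of $M$ not contained in $S$.

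Then, after admissible blowings-up, the germ of $\psi$ at each point above $M$ is zero or a Nash unit times a Laurent monomial in the equations of the total transform of $D$. If $\psi$ is analytic along these arcs, it becomes a Nash function.
\end{lemma}

\begin{proof}
Choose an affine open subset of $X$ containing $X(\R)$. After enlarging $S$, the function $\psi$ is continuous, and for some regular $a\ne0$ the product $a\psi$ is a root of a monic squarefree polynomial $P$ with regular coefficients. Blow up so that $a$, the ideal of $S$, the discriminant of $P$ and its last nonzero coefficient all become monomial.

Take adapted local coordinates $y$. By the Abhyankar--Jung theorem, $a\psi$ is given on each open orthant by a convergent series in the $|y_i|^{1/e}$, for some $e$. On a line parallel to the $y_i$-axis whose other coordinates are nonzero, $a\psi$ is bounded and meromorphic, hence analytic. So only integral exponents occur, and the series of adjacent orthants agree. Thus $a\psi$ is analytic. If it is not zero, it divides the last nonzero coefficient of $P$, which proves the first assertion. The same lines exclude negative exponents in the second.
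\end{proof}

Say that $f$ and $g$ are \emph{weakly blow-Nash equivalent} if $f=g\circ h$ with $h$ as in the introduction, except that $\jac h$ and $1/\jac h$ are only required to be locally bounded outside $f^{-1}(0)$. This requirement is automatic when $h$ is a Nash diffeomorphism outside $f^{-1}(0)$.

\begin{prop}\label{common}
Blow-Nash equivalent germs have resolutions with the same model, carrying the same function. For weakly blow-Nash equivalent germs this remains true, except that $\nu_j$ may differ when $N_j>0$.
\end{prop}

\begin{proof}
Starting from $\PP^d$, apply lemma \ref{mono} to $f$ and to the components of $h$. Then $\jac h$ becomes locally a quotient of Nash functions, and the lemma applies to it too. We obtain a resolution $\sigma$ of $f$ such that $h\circ\sigma$ is Nash and $(\jac h)\circ\sigma$ is locally a unit times a Laurent monomial.

Since $h^{-1}$ preserves analytic arcs, $h\circ\sigma$ is a resolution of $g$ over a small ball. It has the same fibre over $0$ as $\sigma$, and $g\circ h\circ\sigma=f\circ\sigma$. The two values of $\nu_j$ differ by the order of $(\jac h)\circ\sigma$ along $E_j$. This order is zero if $\jac h$ and its inverse are bounded near the image of a general point of $E_j$.
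\end{proof}

\subsection{Proof of theorem \ref{fact}}
Let $\sigma:M\to B$ be a resolution. Put $F=f\circ\sigma$ and $\omega=\sigma^*(dx_1\wedge\dots\wedge dx_d)$. A segment joining two points of $B\setminus S$ lifts to a path, so $M$ is connected. The same holds over every smaller ball, hence $K$ is connected by properness.

\begin{lemma}\label{alg}
Let $z:M\to\R^n$ be a Nash embedding, and let $k$ be the field generated over $\R$ by $F$ and the components of $z$ and $\sigma$. After passing to a related resolution, $M$ is an open subset of $X(\R)$, where $X$ is a smooth projective variety with function field $k$. Moreover $\sigma$ extends to a morphism $X\to\PP^d$, and the $E_j$ are given by an snc divisor containing the divisors of $F$ and $\omega$.
\end{lemma}

\begin{proof}
Let $X_0$ be the normalization of the Zariski closure of $(z,\sigma,F)(M)$ in $\PP^n\times\PP^d\times\PP^1$. Normalization separates analytic branches, so $M$ lifts to an open subset of the smooth real locus of $X_0$. This is the construction of Artin and Mazur \cite[Theorem 8.4.4]{BCR}.

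Discard the $E_j$ labelled $\eps$. Let $D_0$ be the union of the supports of the divisors of $F$ and $\omega$. At a point of $M$ its analytic branches are the complexifications of the $E_j$. So $M$ lies in the Zariski open set $X^\circ$ where $X_0$ is smooth and $D_0$ has normal crossings, not necessarily simple.

For $e=d,\dots,2$ in turn, blow up the closure of the locus over $X^\circ$ where $e$ branches of the strict transform of $D_0$ meet. Over $M$ these blowings-up are admissible, and over $X^\circ$ the total transform becomes snc. Finally take a log resolution which is an isomorphism over the smooth snc locus \cite[Theorem 10.45]{Ko2}.
\end{proof}

Now let $\sigma_i:M_i\to B$, $i=1,2$, be two resolutions, with fibres $K_i$ over $0$. We view semi-algebraic functions on $M_i$ as functions on $B$, defined outside nowhere dense sets.

\medskip
\noindent\textbf{Step 1.} \emph{Reduction to the birational case.}
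By lemma \ref{alg} we may assume that $M_i\subset X_i(\R)$, with function fields $k_i$. Let $z_i$ be the coordinates of an affine open subset containing $X_i(\R)$. By condition (2) of definition \ref{res}, $z_2$ is analytic along the arcs of $M_1$ not contained in some proper algebraic subset. By lemma \ref{mono}, it becomes Nash after admissible blowings-up $X_1'\to X_1$. In the same way $z_1$ becomes Nash after admissible blowings-up $X_2'\to X_2$.

Embed the first new resolution by affine coordinates of $X_1'$ together with $z_2$, and the second one symmetrically. In both cases the field of lemma \ref{alg} is the field generated by $z_1$ and $z_2$. Applying that lemma again, we may assume that $X_1$ and $X_2$ are birational, by a map which agrees with $\sigma_2^{-1}\circ\sigma_1$ on a dense open subset of $M_1$.

\medskip
\noindent\textbf{Step 2.} \emph{Factorization.}
Choose a common dense Zariski open subset $U$ of $X_1$ and $X_2$, disjoint from the two divisors. After admissible blowings-up, its two complements are snc divisors. The weak factorization theorem over $\R$ (\cite{AKMW,W}, see \cite[Theorem 2.1]{Bi}) gives smooth projective compactifications
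$$X_1=V_0,\ V_1,\ \dots,\ V_l=X_2$$
of $U$ with snc boundaries. Consecutive ones differ by an admissible blowing-up with centre in the boundary, and each $V_i$ has a morphism to $X_1$ or to $X_2$ extending the identity of $U$.

In particular $\sigma$ extends to a morphism $V_i\to\PP^d$. Let $T_i$ be its real fibre over $0$. On real points a blowing-up is proper and surjective with connected fibres, so the chain induces bijections between the sets of connected components of the $T_i$. The set $K_1$ is compact, connected and open in $T_0$, hence a component. Let $L_i\subset T_i$ be the corresponding component.

Take general points $a_n\in B$ tending to $0$, so that $\sigma_1^{-1}(a_n)=\sigma_2^{-1}(a_n)\in U(\R)$. The accumulation points of this sequence in $V_0(\R)$ lie in $K_1$. By induction, those in $V_i(\R)$ lie in $L_i$. Those in $V_l(\R)$ also lie in $K_2$, so $L_l=K_2$. For the same reason the morphism from $V_i$ to $X_1$ or $X_2$ sends $L_i$ into $K_1$ or $K_2$.

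Thus $F$ and $\omega$ are regular near $L_i$, and they have no zeros on $U$. Their orders along the boundary make $(V_i(\R),L_i)$ a model carrying $F$, and consecutive models differ by admissible blowings-up. This proves theorem \ref{fact}. \qed

\section{Universal zeta functions}

\subsection{Definition and invariance}
Let $\cR$ be the commutative $\Z[u]$-algebra with generators $[v]$, $v\in\V$, and relations
\begin{equation}\label{rel}
[v][w]=[v+w]\big([v]+[w]+u-1\big),\qquad[\eps]=1.
\end{equation}
A direct computation shows that there is a homomorphism of $\Z[u]$-algebras
$$\spe:\cR\longrightarrow\Q(u,T),\qquad[N,\nu]\longmapsto\frac{(u-1)u^{-\nu}T^N}{1-u^{-\nu}T^N}.$$

Given a model, let $K_I$ be the set of points of $K$ which lie on $E_j$ exactly for $j\in I$. If the model carries $F$, write locally $F=a\prod_{i\in I}y_i^{N_i}$ and $m=\gcd(N_i)_{i\in I}$. As in \cite{F1}, the sets $\{(p,t):a(p)t^m=\pm1\}$, where $p\in K_I$ and $t\in\R^*$, glue to a set $\widetilde K_I^\pm$. It lies in the tensor product of the $(N_i/m)$-th powers of the normal bundles of the $E_i$.

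\begin{defi}
The universal zeta functions of a model are
$$\cZ=\sum_I\beta(K_I)\prod_{i\in I}[v_i],\qquad
\cZ^\pm=\sum_I\beta(\widetilde K_I^\pm)\prod_{i\in I}[v_i],$$
the latter being defined when the model carries a function. For the model of a resolution of $f$ we denote them by $\cZ_f$ and $\cZ_f^\pm$.
\end{defi}

\begin{thm}\label{main}
The elements $\cZ_f,\cZ_f^\pm\in\cR$ do not depend on the resolution, and they are invariants of blow-Nash equivalence. Moreover
$$\spe(\cZ_f)=Z_f,\qquad\spe(\cZ_f^\pm)=(u-1)Z_f^\pm.$$
\end{thm}

\begin{ex}
We have $\cZ_{x^k}=[k,1]$ and $\cZ_{x^2+y^2}=(u+1)[2,2]$. Two blowings-up give $\cZ_{x^2+y^4}=u[2,2]+u[4,3]+[2,2][4,3]$.
\end{ex}

The proof rests on the next proposition.

\begin{prop}\label{blow}
An admissible blowing-up changes neither $\cZ$ nor $\cZ^\pm$.
\end{prop}

\begin{proof}
For $w_1,\dots,w_c\in\V$ put
$$P_c=\sum_{A\subsetneq\{1,\dots,c\}}(u-1)^{c-1-|A|}\prod_{l\in A}[w_l].$$
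We first claim that
\begin{equation}\label{star}
[w_1]\cdots[w_c]=[w_1+\dots+w_c]\,P_c.
\end{equation}
This is clear for $c=1$. Assume it for $c$ and put $w=w_1+\dots+w_c$. Then
$$P_{c+1}=([w_{c+1}]+u-1)P_c+[w_1]\cdots[w_c]=([w]+[w_{c+1}]+u-1)P_c.$$
Multiplying by $[w+w_{c+1}]$ and using \eqref{rel} gives the claim for $c+1$.

Let $C$ be the centre, of codimension $c$. Nothing changes outside $C$. A Nash vector bundle is a subbundle of a trivial one, so it has frames outside the zero sets of suitable minors. We can therefore cut $K\cap C$ into finitely many sets $S\in\AS$ of the following kind. The set $S$ lies in one $K_I$. Over $S$, the normal bundle of $C\cap\bigcap_{i\in I}E_i$ has Nash linear coordinates $y_1,\dots,y_e$ in which $C$ is given by $y_1=\dots=y_c=0$ and each $E_i$, $i\in I$, is a coordinate hyperplane.

Let $w_l$ be the label of $\{y_l=0\}$, with $w_l=\eps$ if it is none of the $E_i$. As $[\eps]=1$, the contribution of $S$ to $\cZ$ is $\beta(S)[w_1]\cdots[w_e]$.

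The preimage of $S$ is $S\times\PP^{c-1}$. It is the disjoint union of the sets $S\times O_A$, where $O_A\simeq(\R^*)^{c-1-|A|}$ consists of the points whose vanishing coordinates are those with index in $A$. The contribution of $S\times O_A$ is
$$\beta(S)(u-1)^{c-1-|A|}\,[w_1+\dots+w_c]\prod_{l\in A}[w_l]\prod_{l>c}[w_l].$$
Summing over $A$ and using \eqref{star} proves the assertion for $\cZ$.

For the signs, let $a(p)\prod y_l^{N_l}$ be the leading term of $F$ at $p\in S$, and let $m$ be the gcd of the $N_l$. The covering of $S$ is $\widetilde S^\pm=\{a(p)t^m=\pm1\}$. A chart of the blowing-up is a unimodular monomial substitution, so it preserves the gcd of the exponents. Hence the covering of $S\times O_A$ is defined in $S\times O_A\times\R^*$ by $a(p)\mu=\pm1$, where $\mu$ is a monomial on the torus $O_A\times\R^*$ whose exponents have gcd $m$. An automorphism of this torus identifies the covering with $\widetilde S^\pm\times(\R^*)^{c-1-|A|}$. So the same computation applies, with $\beta(\widetilde S^\pm)$ in place of $\beta(S)$.
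\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Independence of the resolution follows from theorem \ref{fact} and proposition \ref{blow}. Invariance then follows from proposition \ref{common}. Finally take a resolution composed of blowings-up over the zero set of $f$, beginning with that of the origin. For such a resolution the last two equalities are the Denef--Loeser formulae of \cite{F1,F2}.
\end{proof}

\subsection{Universality}
No formula of the same shape does better than $\cZ$.

\begin{prop}\label{univ}
Let $G$ be an abelian group. Suppose that $\chi(S;v_1,\dots,v_k)\in G$ is defined for $S\in\AS$, $k\ge0$ and $v_i\in\V$. Assume that it is symmetric in the $v_i$, additive in $S$, and invariant under bijections with graph in $\AS$. If the sum $\sum_I\chi(K_I;(v_i)_{i\in I})$ is unchanged by all admissible blowings-up of models, then it equals $\lambda(\cZ)$ for an additive map $\lambda:\cR\to G$.
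\end{prop}

\begin{proof}
By \cite[Theorem 1.16]{F3}, $\beta$ identifies the Grothendieck ring of $\AS$ with $\Z[u]$. So $\chi(S;v_1,\dots,v_k)=\lambda(\beta(S)[v_1]\cdots[v_k])$ for an additive map $\lambda$ on the polynomial ring in $u$ and the $[v]$.

Take $M=\PP^j\times\R^k$ and $K=\PP^j\times\{0\}$, with some of the coordinate hyperplanes labelled arbitrarily. Blow up the intersection of two of them, or add a further one labelled $\eps$. This shows that $\lambda$ kills the product of either relation \eqref{rel} with $\beta(\PP^j)$ and any monomial in the $[v]$. As the $\beta(\PP^j)$ span $\Z[u]$, the map $\lambda$ factors through $\cR$.
\end{proof}

The next result identifies what $Z_f$ forgets.

\begin{prop}\label{torsion}
The kernel of $\spe$ consists of the elements killed by a power of $u(u-1)$. In particular $Z_f=Z_g$ if and only if $u^k(u-1)^k(\cZ_f-\cZ_g)=0$ for some $k$, and similarly with signs.
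\end{prop}

\begin{proof}
Put $q=u-1$. We must show that $\spe$ is injective on $\cR'=\cR[1/(uq)]$. For $w=\eps$, relation \eqref{rel} reads
$$([v]+u)(1-[v+\eps])=u.$$
So both factors are units of $\cR'$, and $[v]$ and $[v+\eps]$ determine each other by a homography which fixes $0$ and $-q$.

We claim that $[v]+[w]+q$ is always a unit. Otherwise it vanishes in some residue field, where \eqref{rel} gives, say, $[v]=0$ and $[w]=-q$. Since $[\eps]=1$ is neither of these values, the first coordinates $N$ of $v$ and $N'$ of $w$ are positive. By induction \eqref{rel} gives $[kv]=0$ and $[kw]=-q$ for all $k\geq1$. But $N'v$ and $Nw$ differ by a multiple of $\eps$, so $q=0$, a contradiction.

Every $v\in\V$ is obtained from $(1,1)$ and $\eps$ by taking sums and subtracting $\eps$. Hence every element of $\cR'$ is a quotient $P/Q$ of integral polynomials in $u$ and $[1,1]$, with $Q$ a unit of $\cR'$. The images of $u$ and $[1,1]$ under $\spe$ are algebraically independent, which gives the injectivity.
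\end{proof}

\section{Invariants without the jacobian condition}

The following relations are those of the odd, co-vector version of the symbols of \cite{KPT}.

\begin{defi}
A \emph{symbol} of degree $r\ge0$ and level $m\ge1$ is a symmetric function $\varphi:(\Z/m)^r\to\Q$ which is odd in each variable and satisfies, if $r\geq2$,
\begin{equation}\label{manin}
\varphi(a,b,\dots)=\varphi(a,a+b,\dots)+\varphi(a+b,b,\dots).
\end{equation}
\end{defi}

Oddness gives $\varphi(0,\dots)=0$, and \eqref{manin} with $b=0$ gives $\varphi(a,a,\dots)=0$.

Consider a monomial $u^k\prod_{i\in I}[N_i,\nu_i]$ and put $I^+=\{i\in I:N_i>0\}$. Define its image under $\lambda_\varphi$ to be $0$ if $|I^+|\ne r+1$, and otherwise
$$\Big(\prod_{i\in I\setminus I^+}\frac1{\nu_i}\Big)\sum_{i\in I^+,\ N_i=m}\varphi\big((N_j)_{j\in I^+\setminus\{i\}}\big).$$

\begin{thm}\label{weak}
This defines an additive map $\lambda_\varphi:\cR\to\Q$. The numbers $\lambda_\varphi(\cZ_f)$ and $\lambda_\varphi(\cZ_f^\pm)$ are invariants of weak blow-Nash equivalence.
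\end{thm}

\begin{proof}
Multiplication by $u$ or by $[\eps]$ does not affect $\lambda_\varphi$. So we have to check, for $v=(a,\nu)$, $w=(b,\nu')$ and a monomial $\mu$, that
$$\lambda_\varphi([v][w]\mu)=\lambda_\varphi([v][v+w]\mu)+\lambda_\varphi([v+w][w]\mu).$$

If $a=b=0$, this follows from $\frac1{\nu\nu'}=\frac1{\nu+\nu'}\big(\frac1\nu+\frac1{\nu'}\big)$.

If $a>0=b$, the last term equals the left-hand side. The middle term vanishes, because each value of $\varphi$ in it has a zero argument or two equal arguments.

If $a,b>0$, we sort the terms according to the distinguished index $i$. Those for which $i$ belongs to $\mu$ agree by \eqref{manin}. Those for which $i$ is the index of $v$ require $a=m$, and they agree because $a+b\equiv b$. The case of $w$ is symmetric. The two terms for which $i$ is the index of $v+w$ require $a+b=m$, and they cancel by oddness.

Thus $\lambda_\varphi$ is well defined. It does not involve $\nu_i$ when $N_i>0$, so the invariance follows from proposition \ref{common} and theorem \ref{main}.
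\end{proof}

In degree $0$ these numbers amount to the values at $u=1$ of $Z_f/(u-1)$ and $Z_f^\pm$, which are invariants of \cite{F2}. We shall use the following symbol of degree $2$.

\begin{ex}\label{eleven}
Define $\psi:\mathbb F_{11}\to\Z$ by $\psi(3)=\psi(4)=1$, $\psi(7)=\psi(8)=-1$, and $\psi=0$ elsewhere. Put $\varphi(a,b)=\psi(b/a)$ for $a\ne0$, and $\varphi(0,b)=0$. Since $\psi(-x)=-\psi(x)$ and $\psi(1/x)=\psi(x)$, the function $\varphi$ is odd and symmetric.

Relation \eqref{manin} is clear if $a$, $b$ or $a+b$ is zero. Otherwise it reads $\psi(x)=\psi(1+x)+\psi(x/(1+x))$. This is checked at once, because for $x=1,\dots,9$ the values of $x/(1+x)$ are $6,8,9,3,10,4,5,7,2$. So $\varphi$ is a symbol of any level divisible by $11$.
\end{ex}

\section{Comparison with the zeta functions}

\subsection{Germs of two variables}

\begin{thm}\label{two}
Let $d\le2$. If $Z_f=Z_g$, then $\cZ_f=\cZ_g$. The same holds for each sign.
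\end{thm}

\begin{proof}
Adding a variable if necessary, assume $d=2$. Resolve $f$ and $g$ by blowing up points of their zero sets. All the $N_j$ are positive. By induction on the blowings-up, two curves which meet have coprime $\nu_j$.

Put $q=u-1$, and let $\xi$ be the difference of the two universal zeta functions in question. Since $[v]=[v][\eps]$, it is an integral combination of terms $q[v]$ and $[v][w]$. Here $v$ has positive first coordinate, and the second coordinates of $v$ and $w$ are coprime.

Expand $\spe(\xi)/q^2$ in the monomials $u^{-\nu}T^N$, and view its coefficients as a function of $(N,\nu)\in\Z^2$. By hypothesis this function is zero. The term $q[v]$ contributes the indicator function of $\{iv:i\ge1\}$. The term $[v][w]$ counts the representations $iv+jw$ with $i,j\ge1$.

\medskip
\noindent\textbf{Step 1.} \emph{Terms with $v,w$ independent.}
Such a term determines a sector and a lattice $\Lambda=\Z v+\Z w$. The group $\Z^2/\Lambda$ is cyclic by coprimality.

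For a rational subsector $s$, subdivide $s$ into sectors spanned by bases $(v',w')$ of $\Lambda$, and let $[s,\Lambda]$ be the sum of the $[v'][w']$. Two such subdivisions have a common refinement, reached from each by inserting sums of adjacent vectors. By \eqref{rel}, $[s,\Lambda]$ is thus well defined and additive in $s$, modulo terms $q[v']$. So the terms under consideration can be rewritten as $\sum n_{s,\Lambda}[s,\Lambda]$, modulo terms $q[v']$, with sectors $s$ having disjoint interiors.

For each $s$, the periodic function $\sum_\Lambda n_{s,\Lambda}\mathbf 1_\Lambda$ vanishes on $s$ outside finitely many rays, hence everywhere. Its Fourier transform is a combination of the indicator functions of the distinct finite cyclic groups $\Lambda^\perp$. Evaluating at a generator of a largest group with nonzero coefficient shows that all $n_{s,\Lambda}$ vanish.

\medskip
\noindent\textbf{Step 2.} \emph{Terms supported on a ray.}
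The remaining terms can be treated one ray at a time. Let $v_0$ be its primitive vector. The terms are $q[av_0]$ and $[av_0][bv_0]$, with $a,b$ coprime.

Assign $q[av_0]$ to a rational point with denominator $a$, and $[av_0][bv_0]$ to an open interval between Farey neighbours with denominators $a,b$. Relation \eqref{rel} says that this is compatible with inserting the mediant. So it extends to an additive map on the integer-valued step functions on $\R$ with bounded support and rational break points. This map is invariant under integral translations and under $t\mapsto-t$. Our element is therefore the image of a step function $\theta$ supported in $[0,1/2]$. The hypothesis means that $\sum_{j\in\Z}\theta(j/n)=0$ for all $n\ge1$.

Let $J(c)$ be the jump of $\theta$ at $c$. Put $B(t)=t-\lfloor t\rfloor-\frac12$ for $t\notin\Z$, and $B=0$ on $\Z$. Then
$$0=\sum_j\theta(j/n)=n\int\theta+\sum_cJ(c)B(nc)+e(n),$$
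where $e$ comes from the values at the break points and is an even periodic function of $n\in\Z$. Hence $\int\theta=0$, and the odd periodic function $\sum_cJ(c)B(nc)$ vanishes.

Suppose that $\theta$ jumps somewhere in $(0,1/2)$, and let $m$ be the largest denominator of such a point. For $c=b/m$ in lowest terms, the Fourier coefficient of $n\mapsto B(nc)$ at the frequency $1/m$ is a fixed nonzero multiple of $\cot(\pi b'/m)$, where $bb'\equiv1\bmod m$. Smaller denominators do not contribute to this frequency. But the numbers $\cot(\pi b/m)$, with $0<b<m/2$ prime to $m$, are linearly independent over $\Q$ by the theorem of Chowla and Okada \cite{O}. This is a contradiction.

Since $\int\theta=0$, the function $\theta$ has finite support. Our element is thus $\sum n_aq[av_0]$, with $\sum_{a\mid n}n_a=0$ for all $n$. So it is zero.
\end{proof}

\subsection{Germs of three or more variables}
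We recall Campesato's zeta function $\sum_n[\cX_n(f)]\mathbb L^{-nd}T^n$ from \cite{C}. The set $\cX_n(f)$ is equipped with the action $\gamma(t)\mapsto\gamma(\lambda t)$ of $\R^*$, and with the map to $\R^*$ given by the leading coefficient of $f\circ\gamma$. Its class is additive and invariant under equivariant bijections over $\R^*$ with graph in $\AS$. A factor $\R^e$, with any lift of the action, multiplies the class by $\mathbb L^e$. This series specializes to the zeta functions of \cite{F1} and \cite{KP1}.

\begin{thm}\label{three}
There are two nonnegative polynomials $f,g$ in three variables, vanishing only at the origin, which have the same Campesato zeta function and satisfy
$$\lambda_\varphi(\cZ_f)-\lambda_\varphi(\cZ_g)=5$$
for a symbol $\varphi$ of degree $2$. In particular $Z_f=Z_g$ and $Z_f^\pm=Z_g^\pm$, whereas $\cZ_f\ne\cZ_g$ and the germs are not even weakly blow-Nash equivalent. These conclusions persist when $f$ and $g$ are viewed as germs on $\R^d$, for any $d\ge3$.
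\end{thm}

\begin{proof}
Adding variables changes none of the invariants, so we take $d=3$. For $k\in\R^3$ we write $|k|$ for the sum of its coordinates.

\medskip
\noindent\textbf{Step 1.} \emph{Eight systems of coordinates.}
Let $H_1,\dots,H_4$ be the subgroups of index $3$ of $\Z^2$. Put $H_5=\Z^2$ and $H_6=H_7=H_8=3\Z^2$. Then
\begin{equation}\label{brauer}
\sum_{j\le4}\mathbf 1_{H_j}=\sum_{j\ge5}\mathbf 1_{H_j}.
\end{equation}
The first projection maps $H_j$ onto $c_j\Z$, with $c_j\in\{1,3\}$.

For $1\le j\le8$ put $k_j=(j,j^2,73-j-j^2)\in\Z_{>0}^3$. Choose an integer $p_j$ with
$$-158j<p_j<-158j+79,\qquad c_j(p_jj+79j^2)\equiv1\pmod{73}.$$
For a suitable integer $l_j$, the linear form $t_j$ with coefficients $c_j(p_j,79,0)+l_j(1,1,1)$ satisfies $t_j(k_j)=1$. For $i\ne j$ we get
$$t_j(k_i)-1=c_j(i-j)\big(p_j+79(i+j)\big)>0.$$

We have $\Z^3=\Z k_j\oplus\ker t_j$. As $p_j$ is prime to $79$, the $2\times2$ minors of the pair of forms $(t_j,|\cdot|)$ have gcd $c_j$. Hence $|\cdot|$ maps $\ker t_j$ onto $c_j\Z$, and we can identify $\ker t_j$ with $H_j$ so that $|\cdot|$ becomes the first projection. This gives integral linear forms $y_j,z_j$, vanishing at $k_j$, such that
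$$(t_j,y_j,z_j):\Z^3\xrightarrow{\ \sim\ }\Z\times H_j,\qquad|\cdot|=73t_j+y_j.$$

\medskip
\noindent\textbf{Step 2.} \emph{The polynomials.}
Put $\ell_1=y+3z$, $\ell_2=-14y+3z$, $\ell_3=y-12z$ and $b=\max\ell_i$. The function $b$ is linear between the rays spanned by $(1,0)$, $(0,1)$, $(-1,-1)$, and takes the values $1,3,11$ on these vectors. In particular it is positive outside the origin, and $b\ge\pm y$.

Choose an integer $s\ge2$ prime to $11$, and let
$$D_j=\{k\in\R^3\setminus\{0\}:s\,b(y_j(k),z_j(k))\le t_j(k)\}.$$
For $s$ large this cone lies in the open positive octant, and $t_j<t_i$ on it for $i\ne j$. In particular the $D_j$ are disjoint. Choose an integer $C\ge1$ such that the forms $\rho_j=t_j+C(73t_j+y_j)$ have positive coefficients. For a positive multiple $R$ of $11$, put
$$\alpha_{ji}=R\rho_j-s\,\ell_i(y_j,z_j),\qquad e_j=R\rho_j-t_j.$$
Note that $\rho_i-\rho_j=t_i-t_j$. So for $R$ large all these forms have positive coefficients, and on $D_j$ we have $\min_i\alpha_{ji}<\alpha_{j'i'}$ whenever $j'\ne j$. Finally choose an integer $L$ so large that, on each $D_j$, the function $\min_i\alpha_{ji}$ is smaller than $L$ times each coordinate.

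Viewing linear forms as exponents, define
$$f_0=\sum_{l=1}^3x_l^{2L}+\sum_{j,i}x^{2\alpha_{ji}},\qquad
f=f_0+\sum_{j\le4}x^{2e_j},\qquad g=f_0+\sum_{j\ge5}x^{2e_j}.$$
The inequality $e_j\le\min_i\alpha_{ji}$ defines $D_j$. Hence $f$, $g$ and $f_0$ have the same initial form for every positive weight $k$ outside $\bigcup D_j$. For $k\in D_j$, their initial forms involve only the monomials $x^{2\alpha_{ji}}$ and $x^{2e_j}$.

\medskip
\noindent\textbf{Step 3.} \emph{The zeta functions agree.}
On $n$-jets with a zero component, the three polynomials agree up to order $n$. Sort the other jets by the vector $k\in\Z_{>0}^3$ of the orders of their components. A sum of squares has no cancellation, so $k$ determines the order of the polynomial. If this order is $n$, the piece of $\cX_n$ is $(\R^*)^3\times\R^{3n-|k|}$. The group $\R^*$ acts on the torus with weights $k$, and the map to $\R^*$ is the initial form.

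Thus the zeta function of $f$ or $g$, minus that of $f_0$, is a sum of terms $\delta_j(k)$. Here $x^{2e_j}$ runs over the added monomials, $k$ runs over $D_j\cap\Z^3$, and $\delta_j(k)$ is the change in the contribution of $k$. All these $k$ occur, since their coordinates do not exceed the corresponding order.

The index of $H_j$ is odd. So the monomial map $x\mapsto(x^{t_j},x^{y_j},x^{z_j})$ is a bijection of $(\R^*)^3$, and its graph is in $\AS$. Put $(t,y,z)=(t_j,y_j,z_j)(k)$. In the new coordinates the weights of the action are $(t,y,z)$, and $|k|=73t+y$. The exponents $\alpha_{ji}$ and $e_j$ have expressions independent of $j$.

Therefore $\delta_j(k)=\delta(t,y,z)$ for a function $\delta$ independent of $j$. The vector $(t,y,z)$ runs over the nonzero points of $\Z\times H_j$ with $s\,b(y,z)\le t$. By \eqref{brauer}, the sums for $f$ and for $g$ are equal.

\medskip
\noindent\textbf{Step 4.} \emph{Reduction to plane fans.}
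Let $\varphi$ be the symbol of example \ref{eleven}, at the level $m=2R(1+73C)$. Take a regular subdivision of the octant such that the order functions $N_f$ and $N_g$ are linear on its cones. It defines a toric resolution of $f$ and of $g$: in each chart, each of them is a monomial times the sum of $1$ and of squares.

The order functions vanish on the boundary of the octant, so a divisor of multiplicity $m$ lies over the origin. It follows that
$$\lambda_\varphi(\cZ_f)=\sum_{N_f(w)=m}\ \sum_{\langle w,w',w''\rangle}\varphi\big(N_f(w'),N_f(w'')\big),$$
where $w$ runs over the primitive generators of the rays, and the inner sum is over the maximal cones containing $w$. The same holds for $g$.

The inner sum is a sum over a complete regular fan in the plane $\Z^3/\Z w$, to which $N_f\bmod11$ descends. By \eqref{manin} it is unchanged by inserting the sum of two adjacent generators. So it does not depend on the regular fan, as long as the function is linear on its cones.

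If at most two monomials have minimal weight at $w$, the function is linear on two half-planes. We may then use a fan with four generators, two of them opposite, and the sum vanishes by oddness.

The rays outside $\bigcup D_j$ contribute equally for $f$ and $g$. If $x^{2e_j}$ is present, three monomials are minimal only on the edges of $D_j$. At a lattice point of such an edge we have $t=s\,b(y,z)\ge2$ and $y\ge-t$. The order there is at least $4\big(R(1+72C)-1\big)>m$, so there is no contribution.

If $x^{2e_j}$ is absent, the only ray of $D_j$ with three minimal monomials is spanned by $k_j$. The order at $k_j$ is $m$, and near $k_j$ the order function is congruent to $-2sb$ modulo $11$. As $\varphi$ depends only on the ratio of its arguments, the contribution is
$$S(H_j)=\sum\varphi\big(b(w'),b(w'')\big),$$
summed over the cones of a subdivision of the fan of $b$ which is regular for $H_j$. Consequently
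$$\lambda_\varphi(\cZ_f)-\lambda_\varphi(\cZ_g)=\sum_{j\ge5}S(H_j)-\sum_{j\le4}S(H_j).$$

\medskip
\noindent\textbf{Step 5.} \emph{The computation.}
First $S(3\Z^2)=S(\Z^2)=\varphi(1,3)+\varphi(3,0)+\varphi(0,1)=1$.

Next take one of the three cones of $b$. Use its generators as a basis, and let $a,a'$ be the values of $b$ on them. Regular subdivisions for the four subgroups of index $3$ are given by
$$(3,0),(0,1);\quad(1,0),(0,3);\quad(3,0),(1,1),(0,3);\quad(3,0),(2,1),(1,2),(0,3).$$
So this cone contributes to $\sum_{j\le4}S(H_j)$ the number
\begin{multline*}
\varphi(3a,a')+\varphi(a,3a')+\varphi(3a,a+a')+\varphi(a+a',3a')\\
+\varphi(3a,2a+a')+\varphi(2a+a',a+2a')+\varphi(a+2a',3a').
\end{multline*}
For $(a,a')=(1,3)$ this is
$$\psi(1)+\psi(9)+\psi(5)+\psi(5)+\psi(9)+\psi(8)+\psi(6)=-1.$$
For the other two cones we may take $a'=11$, and it is $\psi(4)+\psi(8)+\psi(6)=0$. The difference is therefore $4-(-1)=5$.
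\end{proof}

\begin{rmk}
The symbol $\varphi$ is a Manin symbol of the cusp form of weight $2$ and level $11$. The sum over the subgroups of index $3$ is the Hecke operator $T_3$, whose eigenvalue on this form is $-1$. Counting lattice points, as the zeta functions do, gives the Eisenstein eigenvalue $1+3$ instead.
\end{rmk}

\subsection{Ordinary Betti numbers}
We finish by disproving the other natural strengthening of Fichou's theorem.

\begin{prop}\label{betti}
Put $p=(x^2+y^2)^3$ and $q=y^2+x^4$. The germs
$$f=qz^2(qz+p),\qquad g=z(qz-p)^2$$
are blow-Nash equivalent. For every $n\ge26$, the space $H_c^{2n+12}(\cX_n;\Z/2)$ has dimension $4$ for $f$ and dimension $2$ for $g$.
\end{prop}

\begin{proof}
Along an arc put $\mu=\min(\ord x,\ord y)$ and $Q=\ord q$, so that $2\mu\le Q\le4\mu$. Hence $\tau=p/q$, extended by $0$, is continuous and analytic along arcs. The map $h=(x,y,z+\tau)$ has jacobian $1$, and $f=g\circ h$.

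Put $w=z+\tau$ for $f$, and $w=z$ for $g$. Both germs equal $q^2w(w-\tau)^2$. Stratify $\cX_n$ by $\mu$, $Q$, $\ord w$ and $\ord(w-\tau)$, and let $l$ be the larger of the last two. Orders of polynomials are upper semicontinuous, so the strata are the successive differences of a filtration by closed sets.

A stratum is defined by prescribing $\mu+Q/2-2$ coefficients of $(x,y)$ and $l-1$ coefficients of $z$, and by excluding one or two values for some leading coefficients. It is therefore a disjoint union of open cells of codimension $\mu+Q/2+l-3$ in $\R^{3n}$.

If $\ord w\le\ord(w-\tau)$, then $2Q+2l<n$, and the codimension is less than $n/2\le n-13$. Otherwise $\ord(w-\tau)=6\mu-Q$ and $l=n-12\mu$. For $\mu\ge2$ the codimension is then at most $n-21$. For $\mu=1$ we find four cells of dimension $2n+13$, on which $Q=2$, and four cells of dimension $2n+12$, on which $Q=4$. Only these eight cells affect $H_c^{2n+12}$.

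On $\cX_n$ the order of each polynomial factor of the germ is locally constant, by semicontinuity. For $f$ this applies to $Q$. So the two groups of cells are not adjacent, and the dimension is $4$. For $g$ it applies to $\ord z$. The eight cells then form the open and closed subset
$$\{\ord z=n-12\}\simeq(\R^2\setminus\{0\})\times\R^*\times\R^{2n+10},$$
and the dimension is $2$.
\end{proof}

\end{document}
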